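\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}
\title{The M\"obius function between unions of paths in the induced subgraph poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smith showed that the Catalan and Fibonacci numbers are values of the M\"obius function of the poset of unlabelled graphs ordered by induced containment. The Catalan case was proved by discrete Morse theory and a long case analysis. We give a short elementary proof of the whole theorem. All of its cases come from one formula, which says that the M\"obius function between two unions of $n$ paths, the larger having no isolated vertex, is up to sign the number of words obeying a rule on adjacent letters. The formula also proves a conjecture of Smith on the Schr\"oder numbers.
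\end{abstract}
\end{frontmatter}

\section{Introduction}
The M\"obius function of a containment order can often be found by counting suitably restricted objects. This has been done for subword order \cite{Bjo90}, for compositions \cite{SagVat06} and for generalised subword order \cite{McSag12}. Here we work in the poset $\mathcal{G}$ of finite unlabelled graphs, where $H\le G$ means that $H$ is isomorphic to an induced subgraph of $G$. Sloss \cite{Slo06} studied $\mathcal{G}$ as a generalised differential poset, and Smith \cite{Smi19} began the study of its M\"obius function $\mu$. All of our graphs are simple. Allowing loops and multiple edges, as in \cite{Smi19}, does not change any interval below a simple graph.

Write $|G|$ for the order of $G$, $P_k$ for the path of order $k$, $\sqcup$ for disjoint union, and $nG$ for the disjoint union of $n$ copies of $G$. Let $\mathcal{C}_n$ be the Catalan numbers and $\mathcal{F}_n$ the Fibonacci numbers, with $\mathcal{F}_{-1}=1$ and $\mathcal{F}_0=0$. Our aim is a simple proof of the following result, which shows in particular that $\mu$ is unbounded.

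\begin{thm}[{Smith \cite[Theorem 4.1]{Smi19}}]\label{thm:main}
For positive integers $n$ and $x$,
$$\mu(nP_1,nP_x)=\begin{cases}
(-1)^{x+n},&\text{if } n=1\text{ or }x=4,\\
1,&\text{if } x=1\text{ or }x=3,\\
0,&\text{if } x=2\text{ and }n>1,\\
\mathcal{F}_{x-2},&\text{if } n=2,\\
\mathcal{C}_n,&\text{if } x=5.
\end{cases}$$
\end{thm}

The only earlier proof we know is the one in \cite{Smi19}. It treats $n\le2$ by a sequence of inductions. For $x=3,4,5$ it applies the discrete Morse theory of Babson and Hersh \cite{BabHer05}, using a table of $81$ pairs of vertex deletions and a case analysis of the longer skipped intervals. When $x=5$ the critical chains then turn out to correspond to Dyck paths.

We treat all cases together, starting from the definition of $\mu$. Subtracting the defining relations for $H$ and $H\sqcup P_1$ gives a recurrence in which only graphs with $n$ components survive, and this recurrence is solved by cancelling words in pairs. Both steps have classical models. The subtraction is in the spirit of Weisner's theorem for lattices \cite[Corollary 3.9.3]{Sta12}, and a similar discarding of terms appears in \cite[Section 4.1]{Smi19}. The cancellation is the standard one behind the inversion formula for words of Fr\"oberg \cite{Fro75} and Carlitz, Scoville and Vaughan \cite{CSV76}; see also \cite{Ges77}. None of these results is assumed below.

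In Section~\ref{sec:rec} we derive the recurrence, which holds for any graph without isolated vertices. In Section~\ref{sec:paths} we solve it for unions of paths. In Section~\ref{sec:count} we read off Theorem~\ref{thm:main}, and also prove \cite[Conjecture 4.16]{Smi19}. Section~\ref{sec:que} contains some questions.

\section{A Recurrence for the M\"obius Function}\label{sec:rec}
In this section we remove most of the terms from the relation defining $\mu$. Recall that $\mu(H,G)=0$ if $H\not\le G$, and that for all graphs $H$ and $G$
\begin{equation}\label{eq:def}
\sum_{H\le X\le G}\mu(X,G)=\delta_{H,G},
\end{equation}
where $\delta_{H,G}$ is $1$ if $H=G$ and $0$ otherwise.

\begin{defn}
A graph $H$ is \emph{tight} in $X$ if $H\le X$ and $H\sqcup P_1\not\le X$.
\end{defn}

Every graph is tight in itself. If $H$ is tight in $X$, then each induced copy of $H$ meets every component of $X$, since a missed component would supply the extra vertex. So $X$ has at most as many components as $H$.

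\begin{lem}\label{lem:rec}
Let $G$ be a graph with no isolated vertices. For every graph $H$,
\begin{equation}\label{eq:rec}
\sum_{\substack{X\le G\\ H\text{ tight in }X}}\mu(X,G)=\delta_{H,G}.
\end{equation}
Moreover, $\mu(H,G)=0$ if $H$ has fewer components than $G$.
\end{lem}
\begin{proof}
Subtract \eqref{eq:def} for $H\sqcup P_1$ from \eqref{eq:def} for $H$. As $H\sqcup P_1\ne G$, this gives~\eqref{eq:rec}.

For the second claim we may assume $H<G$, and we use induction on $|G|-|H|$. Every $X\ne H$ in \eqref{eq:rec} has more vertices than $H$ and no more components, so its term vanishes. This leaves $\mu(H,G)=0$.
\end{proof}

\section{Unions of Paths}\label{sec:paths}
In this section we solve \eqref{eq:rec} when $G$ is a \emph{linear forest}, that is, a disjoint union of paths. Note that induced subgraphs of linear forests are linear forests.

For $k\ge1$, \emph{step $k$} replaces one component $P_k$ of a linear forest by $P_{k+1}$. It can be performed only when such a component exists. A word $w=w_1\cdots w_r$ of positive integers is a \emph{word from $H$ to $X$} if the steps $w_1,\ldots,w_r$ can be performed in turn on $H$ and the result is $X$. In that case $H\le X$ and $r=|X|-|H|$. Step $k$ is the only step which changes the number of components of order greater than $k$, and it raises that number by one. Hence any two words from $H$ to $X$ are rearrangements of each other.

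\begin{defn}
An adjacent pair of letters $w_iw_{i+1}$ is \emph{good} if
$$w_{i+1}<w_i\qquad\text{or}\qquad w_{i+1}=w_i+1,$$
and \emph{bad} otherwise. A word is \emph{good} if all its adjacent pairs are good, and \emph{bad} if all are bad, so words of length at most one are both. Let $g(H,X)$ and $b(H,X)$ be the numbers of good and of bad words from $H$ to $X$.
\end{defn}

Thus a word is bad exactly when it is weakly increasing and does not contain both $k$ and $k+1$ for any $k$. The bad words detect tightness.

\begin{lem}\label{lem:tight}
Let $H$ and $X$ be linear forests with the same number of components. Then $b(H,X)=1$ if $H$ is tight in $X$, and $b(H,X)=0$ otherwise.
\end{lem}
\begin{proof}
Bad words are weakly increasing, so $b(H,X)\le1$.

Suppose $H$ is tight in $X$, and fix an induced copy of $H$. It meets every component of $X$, so each component of $X$ holds exactly one component of $H$. Since $P_k\sqcup P_1\le P_{k+2}$, a component $P_k$ of $H$ must lie in a component $P_k$ or $P_{k+1}$ of $X$. Listing in weakly increasing order the orders $k$ of the components of the second kind gives a word from $H$ to $X$. If it contained both $k$ and $k+1$, then some $P_k$ would lie in a $P_{k+1}$ and some $P_{k+1}$ in a $P_{k+2}$. Exchanging these two components of $H$ would leave room for a $P_1$ in the $P_{k+2}$, contrary to tightness. So the word is bad.

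Conversely, let $w$ be a bad word from $H$ to $X$. Put $\omega_1=1$ and
$$\omega_{k+1}=\begin{cases}\omega_k,&\text{if $k$ occurs in $w$},\\ 2\omega_k,&\text{otherwise}.\end{cases}$$
Give $P_k$ the weight $\omega_k$, and give a linear forest the total weight of its components. The steps of $w$ preserve weight, so $H\sqcup P_1$ is heavier than $X$. As $w$ is bad, $\omega_{k+2}\ge2\omega_k$ for all $k$. Deleting a vertex from $P_j$ leaves either at most one path, of smaller order, or two paths of order at most $j-2$. So deleting a vertex never increases the weight. Therefore $H\sqcup P_1\not\le X$, and $H$ is tight in $X$.
\end{proof}

The good words give the M\"obius function.

\begin{thm}\label{thm:words}
Let $H$ and $G$ be linear forests with $n$ components each, where $G$ has no isolated vertices. Then
$$\mu(H,G)=(-1)^{|G|-|H|}\,g(H,G).$$
\end{thm}
\begin{proof}
Let $\mathcal{L}$ be the set of graphs $X\le G$ with exactly $n$ components. Both sides vanish if $H\not\le G$, so let $H\in\mathcal{L}$. Each $X$ in \eqref{eq:rec} has at most $n$ components, and those with fewer contribute nothing by Lemma~\ref{lem:rec}. So Lemma~\ref{lem:tight} gives
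$$\sum_{X\in\mathcal{L}}b(H,X)\,\mu(X,G)=\delta_{H,G}\qquad\text{for all }H\in\mathcal{L}.$$
This system of equations is triangular with diagonal entries $b(H,H)=1$, so it has only one solution. It therefore suffices to show that
\begin{equation}\label{eq:cancel}
\sum_{X\in\mathcal{L}}b(H,X)\,(-1)^{|G|-|X|}g(X,G)=\delta_{H,G}\qquad\text{for all }H\in\mathcal{L}.
\end{equation}

This is clear for $H=G$, so let $H<G$. The left side of \eqref{eq:cancel} counts the ways to choose a word $w$ from $H$ to $G$ and cut it as $w=uv$, with $u$ bad and $v$ good, each way having sign $(-1)^{|v|}$. Here $|v|$ is the length of $v$, and one of $u$ and $v$ may be empty. If $w$ has such a cut, then its adjacent pairs consist of some number $s\ge0$ of bad pairs followed only by good pairs. As $w$ is non-empty, it then has exactly two such cuts, with $|u|=s$ and $|u|=s+1$, and their signs are opposite. So the sum is zero.
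\end{proof}

\begin{ex}
The good words from $2P_1$ to $2P_5$ are $12123434$ and $12341234$, so $\mu(2P_1,2P_5)=2$.
\end{ex}

\section{Counting Good Words}\label{sec:count}
In this section we prove Theorem~\ref{thm:main}. The case $x=1$ is just $\mu(G,G)=1$, so assume $x\ge2$. By Theorem~\ref{thm:words},
\begin{equation}\label{eq:sign}
\mu(nP_1,nP_x)=(-1)^{n(x-1)}g(nP_1,nP_x).
\end{equation}
The words from $nP_1$ to $nP_x$ are those which consist of $n$ copies of each of $1,\ldots,x-1$ and satisfy the \emph{ballot condition}: for all $k$, every prefix has at least as many letters $k$ as letters $k+1$. They begin with $1$ and end with $x-1$.

\subsection{One or two paths}
For $n=1$ the only word is $12\cdots(x-1)$. It is good, so $\mu(P_1,P_x)=(-1)^{x-1}$.

\begin{prop}\label{prop:fib}
For $x\ge2$ we have $\mu(2P_1,2P_x)=\mathcal{F}_{x-2}$.
\end{prop}
\begin{proof}
Cutting a good word at its descents splits it into increasing runs of consecutive integers. We may regard each run as lengthening a single path. The first letter of the next run is smaller than the order of that path, so the runs use the two paths alternately.

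Suppose there are $s+1$ runs. Let $a_i$ be the order of the path produced by the $i$th run, and put $a_{-1}=a_0=1$. The $i$th run is then $a_{i-2},a_{i-2}+1,\ldots,a_i-1$, and for $i\le s$ the descent after it says that $a_{i-1}<a_i-1$. Both paths finish with order $x$, so $a_s=a_{s+1}=x$. We obtain a sequence
$$1=a_0<a_1<\cdots<a_s=x,\qquad a_i-a_{i-1}\ge2.$$
Conversely, each such sequence defines in this way the runs of a good word from $2P_1$ to $2P_x$.

Hence $g(2P_1,2P_x)=c_{x-1}$, where $c_m$ counts the compositions of $m$ into parts of size at least $2$. We have $c_0=1$ and $c_1=0$. For $m\ge2$, deleting the last part if it is $2$, and lowering it by one otherwise, shows that $c_m=c_{m-2}+c_{m-1}$. So $c_m=\mathcal{F}_{m-1}$, and the sign in \eqref{eq:sign} is positive.
\end{proof}

\subsection{Paths of order at most five}

\begin{prop}\label{prop:cat}
For $n\ge1$ we have
$$\mu(nP_1,nP_3)=1,\qquad\mu(nP_1,nP_4)=(-1)^n,\qquad\mu(nP_1,nP_5)=\mathcal{C}_n,$$
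and for $n>1$ we have $\mu(nP_1,nP_2)=0$.
\end{prop}
\begin{proof}
For $x=2$ the only word is $11\cdots1$, which is not good when $n>1$.

Let $x\ge3$ and consider a good word from $nP_1$ to $nP_x$. The letter $1$ is the smallest and is not last, so each $1$ is immediately followed by $2$. The letter $x-1$ is the largest and is not first, so each $x-1$ is immediately preceded by $x-2$. Since all letters occur equally often, each $2$ is also immediately preceded by $1$, and each $x-2$ is immediately followed by $x-1$.

For $x=3$ and $x=4$ this leaves only $(12)^n$ and $(123)^n$, respectively, and both are good. For $x=5$ it leaves the concatenations of $n$ blocks $12$ and $n$ blocks $34$, all of which are good. The ballot condition says that every initial sequence of blocks has at least as many blocks $12$ as blocks $34$. Reading $12$ as an up step and $34$ as a down step, we get exactly the $\mathcal{C}_n$ Dyck paths with $n$ up steps. The signs are given by \eqref{eq:sign}.
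\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{The Schr\"oder numbers}
A small change to the last count proves \cite[Conjecture 4.16]{Smi19}. Let $T(n,p)$ be the number of paths with $p$ up steps, $p$ down steps and $n-p$ level steps which never go below their starting height. These Schr\"oder numbers form sequence A088617 in \cite{OEIS}. Inserting level steps into a Dyck path shows that $T(n,p)=\binom{n+p}{2p}\mathcal{C}_p$.

\begin{cor}
If $p,q\ge0$ and $n=p+q\ge1$, then
$$\mu(nP_1,\,pP_5\sqcup qP_4)=(-1)^q\,T(n,p).$$
\end{cor}
\begin{proof}
The relevant words have $n$ copies of each of $1,2,3$ and $p$ copies of $4$, and satisfy the ballot condition. Their length is $4p+3q$, which gives the sign. As before, in a good word each $1$ is immediately followed by $2$ and each $4$ is immediately preceded by $3$. So the word is a concatenation of $n$ blocks $12$, $p$ blocks $34$ and $q$ blocks $3$. Such a concatenation is good if and only if each block $3$ is last or is followed by a block $12$.

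Read $12$ as an up step and the other blocks as down steps. The good words become the Dyck paths with $n$ up steps in which $q$ of the maximal runs of down steps are marked, namely those ending in a block $3$. Each run of down steps begins at a peak. Replacing the up and down step of each of these $q$ peaks by one level step is a bijection onto the paths counted by $T(n,p)$.
\end{proof}

\section{Further Questions}\label{sec:que}
The hypothesis on isolated vertices in Theorem~\ref{thm:words} cannot simply be dropped. Indeed, $\mu(2P_1,P_3\sqcup P_1)=2$, although $12$ is the only word between these graphs. The theorem also says nothing when $H$ has more components than $G$.

\begin{que}
Is there a similar formula for every pair of linear forests?
\end{que}

Unlike discrete Morse theory, our argument gives no topological information beyond the Euler characteristic.

\begin{que}
In the setting of Theorem~\ref{thm:words}, with $H\le G$ and $|G|-|H|\ge2$, is the order complex of the open interval $(H,G)$ homotopy equivalent to a wedge of $g(H,G)$ spheres of dimension $|G|-|H|-2$?
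\end{que}

\end{document}
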